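# The High-SNR Capacity of Block-Fading MIMO Channels with Any Number of Antennas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a vanishing term, the high-SNR noncoherent capacity of the Rayleigh block-fading MIMO channel for every coherence time $T\ge2$ and all numbers $M$, $N$ of transmit and receive antennas. This settles the range $T<2\min\{M,N\}$, in which only the pre-log was known. Two new terms appear in this range. If $T$ is odd, capacity contains a term $T^{-1}\log\log\mathrm{SNR}$, which disproves the commonly quoted expansion with a bounded remainder. If $\min\{M,N\}>\lceil T/2\rceil$, antennas operated at the noise level contribute a strictly positive constant. This constant is the value of an SNR-free concave maximization problem, and it grows logarithmically in $N$. All other terms are in closed form. We also bound the remainder and construct an asymptotically optimal input.

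## I. Introduction

When neither end of a wireless link knows the fading in advance, each active transmit antenna carries data but also adds unknown coefficients to the channel. The Rayleigh block-fading model of Marzetta and Hochwald [1] captures this tradeoff. For coherence time $T\ge 2$, Zheng and Tse [2] found the pre-log of the capacity $C(\rho)$ at signal-to-noise ratio (SNR) $\rho$. Their result is often quoted (see [3, Eq. (1)] and [5, Sec. II]) in the form

$$
C(\rho)=K\Big(1-\frac KT\Big)\log\rho+O(1),\qquad K=\min\{M,N,\lfloor T/2\rfloor\}. \tag{1}
$$

For $M\le N$ and $T\ge M+N$, they also computed the constant term, which is attained by unitary space-time modulation (USTM). They further argued that transmit antennas beyond the $N$th are of no use when $T\ge2N$. Yang, Durisi, and Riegler [3] obtained the constant for all $M\le\min\{N,\lfloor T/2\rfloor\}$, and showed that it is attained by Beta-variate space-time modulation (BSTM).

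These results leave out the range $1<T<2\min\{M,N\}$, in which both arrays are large compared with the coherence time. Ngo, Yang, and Guillaud [4], who extended the pre-log to non-Gaussian fading, point out that no expansion up to a vanishing term is known in this range, even for Rayleigh fading.

*Contributions.* We give such an expansion for all $M$, $N$, and $T\ge2$. It shows that the $O(1)$ term in (1) is in fact unbounded when $T$ is odd and $T<2\min\{M,N\}$. It also shows that BSTM on $K$ antennas is suboptimal throughout the range $T<2\min\{M,N\}$, and that each of the first $\min\{N,T\}$ transmit antennas gives a gain that persists at high SNR. Outside this range we recover the constant of [3], with the remainder improved from $o(1)$ to $O(\rho^{-\gamma})$ for every $\gamma<1$.

As in [2], [3], we separate the large singular values of the output from the small ones. We use the duality bound and the log-uniform input of Lapidoth and Moser [6], and we represent the output density by an Itzykson–Zuber integral as in [3], [7]. That Wishart eigenvalues decouple in the limit of widely separated covariance eigenvalues is known [2], [3], [8]. The main new step is to replace this limit by two nonasymptotic inequalities, one based on eigenvalue interlacing and the other on total positivity. They reduce the channel to a smaller channel of the same type, and they can be iterated.

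*Notation.* Boldface letters denote matrices. A Gaussian matrix has i.i.d. $\mathcal{CN}(0,1)$ entries. Logarithms are natural, $t\wedge n=\min\{t,n\}$, and $H_b$ is the binary entropy. We write $\psi$ for the digamma function, $\Gamma_k(a)=\pi^{k(k-1)/2}\prod_{i=1}^k\Gamma(a-i+1)$, and $\Psi_{k,n}=\sum_{i=1}^k\psi(n-i+1)$. For a $k\times n$ Gaussian matrix $\mathbf G$ with $k\le n$, the determinant $\det\mathbf G\mathbf G^{\mathsf H}$ is a product of independent Gamma variables of shapes $n,\dots,n-k+1$. Hence its logarithm has mean $\Psi_{k,n}$, and it has finite moments of all orders larger than $-1$. Throughout, $\gamma\in(0,1)$. Unless stated otherwise, the constants in $O(\cdot)$ and $\lesssim$ depend only on $M,N,T,\gamma$.

## II. System Model and Known Results

### A. System Model

In each coherence interval,

$$
\mathbf Y=\sqrt{\rho/M}\,\mathbf X\mathbf H+\mathbf W ,
$$

where $\mathbf X\in\mathbb C^{T\times M}$ is the input, and $\mathbf H\in\mathbb C^{M\times N}$ and $\mathbf W\in\mathbb C^{T\times N}$ are independent Gaussian matrices unknown to both ends. The capacity is $C(\rho)=T^{-1}\sup I(\mathbf X;\mathbf Y)$, subject to $\mathbb E\operatorname{tr}\mathbf X\mathbf X^{\mathsf H}\le TM$. We assume only that $T\ge2$, and we set

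$$
\begin{gathered}
K=\min\{M,N,\lfloor T/2\rfloor\},\qquad R=\min\{M,N,\lceil T/2\rceil\},\qquad \kappa=K(T-K),\\
\underline L=\min\{N,T-K\},\qquad \overline L=\max\{N,T-K\},\qquad P=T(1+\rho).
\end{gathered}
$$

Thus $R=K+1$ if $T$ is odd and $T<2\min\{M,N\}$, and $R=K$ otherwise.

### B. Reduction to Eigenvalues

Given $\mathbf X$, the columns of $\mathbf Y$ are independent and Gaussian with covariance $\mathbf I+(\rho/M)\mathbf X\mathbf X^{\mathsf H}$. We parametrize inputs by the eigenvalues of this matrix. Let

$$
\mathcal S_t=\{s:s_1\ge\dots\ge s_t\ge1\},\qquad \mathcal S_t^m=\{s\in\mathcal S_t: s_i=1\text{ for }i>m\}.
$$

The *$(t,n)$ channel* has input $(\mathbf U,s)$ and output $\mathbf Y=\mathbf U\operatorname{diag}(s)^{1/2}\mathbf G$. Here $\mathbf U$ is Haar unitary, $s$ has law $\mu$, $\mathbf G$ is $t\times n$ Gaussian, and the three are independent. All laws are assumed to have finite mean. The mutual information and its penalized version are

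$$
\begin{aligned}
I_{t,n}(\mu)&=h(\mathbf Y)-n\,\mathbb E\sum_i\log s_i-tn\log(\pi e),\\
J^r_{t,n}(\mu)&=I_{t,n}(\mu)-r\,\mathbb E\sum_i\log s_i ,
\end{aligned}
$$

with $I_{t,0}=0$. An independent Haar rotation of the input cannot decrease mutual information [1, Thm. 2]. Therefore

$$
TC(\rho)=\sup\Big\{I_{T,N}(\mu):\ \mu\text{ on }\mathcal S_T^M,\ \mathbb E\sum_i s_i\le P\Big\}.
$$

The functional $I=I_{t,n}$ is concave, and the chain rule gives

$$
I(a\mu_1+(1-a)\mu_2)\le aI(\mu_1)+(1-a)I(\mu_2)+H_b(a),\qquad H_b(a)\le a\log(e/a). \tag{2}
$$

Let $\lambda_1\ge\dots\ge\lambda_t$ be the eigenvalues of $\mathbf Y\mathbf Y^{\mathsf H}$. Given $s$, the density of $\mathbf Y$ is

$$
\mathsf p(\lambda\mid s)=\pi^{-tn}\prod_is_i^{-n}\;\mathbb E_{\mathbf U}\exp\!\big(-\operatorname{tr}[\operatorname{diag}(s)^{-1}\mathbf U\operatorname{diag}(\lambda)\mathbf U^{\mathsf H}]\big). \tag{3}
$$

It is nonincreasing in each $\lambda_i$, and so is the unconditional density $\mathsf p(\lambda)$. The $t\wedge n$ nonzero eigenvalues have density $\mathsf f=\mathsf p\,V_{t,n}$, where

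$$
V_{t,n}(\lambda)=\pi^{tn}\prod_{i\le t\wedge n}\frac{\lambda_i^{|t-n|}}{(t-i)!\,(n-i)!}\prod_{i<j\le t\wedge n}(\lambda_i-\lambda_j)^2
$$

is the Jacobian of the singular value decomposition [2, App. A]. Von Neumann's trace inequality yields

$$
\mathsf p(\mathbf Y\mid\mathbf U,s)\le\pi^{-tn}\prod_i s_i^{-n}e^{-\lambda_i/s_i}. \tag{4}
$$

Finally, we use duality [6] in the following form, due to Shtarkov [9]. If $\mathsf p(\mathbf Y\mid\mathbf U,s)e^{-\varphi(s)}\le\mathsf q(\mathbf Y)$ for $\mu$-almost every $s$, then

$$
I_{t,n}(\mu)-\mathbb E\varphi(s)\le\log\int\mathsf q . \tag{5}
$$

## III. Capacity in the High-SNR Regime

### A. Asymptotic Characterization of Capacity

Define

$$
\Delta_m=\sup_{\mu\text{ on }\mathcal S^m_{T-R}}J^R_{T-R,\,N-R}(\mu),\qquad \Delta=\Delta_{M-R}.
$$

Thus $\Delta$ is the capacity per block of a channel with $M-R$ transmit antennas, $N-R$ receive antennas, and coherence time $T-R$, in which a logarithmic penalty replaces the power constraint. It does not depend on $\rho$.

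**Theorem 1.** *For all $M,N\ge1$ and $T\ge2$, as $\rho\to\infty$,*

$$
T\,C(\rho)=K(T-K)\log\rho+c_0+(R-K)\big(\log\log\rho+c_1\big)+\Delta+\varepsilon(\rho), \tag{6}
$$

*where*

$$
c_0=\log\frac{\Gamma_K(K)\Gamma_K(\underline L)}{\Gamma_K(N)\Gamma_K(T)}+K(T-K)\log\frac TK+K\underline L\log\frac N{\underline L}+\overline L\,(\Psi_{K,N}-K)
$$

*and, when $R=K+1$,*

$$
c_1=N\psi(N-K)-N-\log\big(K!\,(N-K-1)!\big).
$$

*The constant $\Delta$ is zero if $\min\{M,N\}\le\lceil T/2\rceil$, and is positive and finite otherwise. If $R=K$, then $\varepsilon(\rho)=O(\rho^{-\gamma})$ for every $\gamma<1$. If $R=K+1$, then $\varepsilon(\rho)=O(\log\log\rho/\log\rho)$.*

*Proof.* If $\min\{M,N\}\le\lceil T/2\rceil$, then $M=R$ or $N=R$, and $\Delta=0$ by definition. Positivity and finiteness in the other case follow from Proposition 1 below. The expansion is proved in Section IV. ∎

For $M=K$, the first two terms of (6) are those of [3]. Setting $T=1$ and $K=0$ formally gives the double-logarithmic expansion of [6].

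The smallest counterexample to (1) is $M=N=2$, $T=3$. With $\gamma_{\rm E}$ denoting Euler's constant,

$$
3C(\rho)=2\log\rho+\log\log\rho+\log\tfrac92-4\gamma_{\rm E}-2+o(1).
$$

### B. Rates Achievable with BSTM

BSTM on $K$ antennas achieves $\kappa\log\rho+c_0+o(1)$ per block [3]. Comparing this with (6) and using Proposition 1 gives the following.

**Corollary 1.** *BSTM on $K$ antennas achieves capacity up to $o(1)$ if and only if $T\ge2\min\{M,N\}$. Moreover, if $M<\min\{N,T\}$, adding a transmit antenna increases capacity by an amount that stays bounded away from zero as $\rho\to\infty$.*

### C. The Capacity-Achieving Input Distribution at High SNR

We first recall BSTM [3, Sec. III-C] in the form that we need.

**Lemma 1.** *Let $P_0>0$ and $\beta=NP_0/(K\underline L)$. There is a law $\mu_{\rm B}$ on $\{\beta\ge s_1\ge\dots\ge s_K>0\}$ with $\mathbb E\sum_i s_i=P_0$ and $\mathbb E(\beta/s_K)^\gamma\lesssim1$, under which the output eigenvalues of the $(K,N)$ channel have density*

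$$
g_\beta(u)=\beta^{-K\underline L}\prod_{i\le K}\frac{u_i^{\underline L-K}e^{-u_i/\beta}}{(K-i)!\,(\underline L-i)!}\prod_{i<j}(u_i-u_j)^2 .
$$

*If $\underline L=N$, then $s_i=P_0/K$ for all $i$.*

*Proof.* Write a $K\times N$ Gaussian matrix as $\mathbf A^{1/2}\mathbf Q$, where $\mathbf A$ is Wishart and $\mathbf Q$ has orthonormal rows and is independent of $\mathbf A$. Let $\mathbf Q_1$ consist of the first $\underline L$ columns of $\mathbf Q$. Put $\mathbf B=\mathbf Q_1\mathbf Q_1^{\mathsf H}\preceq\mathbf I$, and let $s$ be the spectrum of $\beta\mathbf B$. Then $\mathbb E\operatorname{tr}\mathbf B=K\underline L/N$.

The matrix $\mathbf B^{1/2}\mathbf A\mathbf B^{1/2}$ has the same spectrum as $\mathbf A^{1/2}\mathbf B\mathbf A^{1/2}$, which is Wishart with $\underline L$ degrees of freedom. This gives $g_\beta$. It also shows that $\det\mathbf A\det\mathbf B$ has a finite moment of order $-\gamma$. By independence so does $\det\mathbf B$, and $s_K/\beta\ge\det\mathbf B$. ∎

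The input that achieves (6) is isotropic, and its eigenvalues occupy up to three scales.

1. The $K$ largest eigenvalues are of order $\rho$ and follow $\mu_{\rm B}$.
2. If $R=K+1$, then $\log s_{K+1}$ is uniform on $[4\log\log P,\ \log P-4\log\log P]$.
3. The remaining eigenvalues are of order one and follow a near-maximizer of the problem defining $\Delta$.

The groups are drawn independently, and their joint law is then slightly reweighted to keep them ordered (Lemma 3).

The reason for this structure is that multiplying $s_i$ by a large factor $x$ changes the rate per block by about $(T-2i+1)\log x$, for $i\le N$. The coefficient vanishes at $i=(T+1)/2$, so the scale of that eigenvalue is free to carry information. For larger $i$ the coefficient is negative, but rare excursions above the noise level still convey more than they cost.

### D. Gain from the Additional Antennas

**Proposition 1.** *Let $N>R=\lceil T/2\rceil$, and put $t=T-R$ and $n=N-R$.*

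1. *With $\alpha_i=t+n-2i+1$,*
$$
\Delta_m\le\sum_{i=1}^{\min\{m,t,n\}}\log\frac{\int_0^Nx^{\alpha_i-1}e^{-x}dx+N^{\alpha_i}e^{-N}/(N-\alpha_i)}{(t-i)!\,(n-i)!}<\infty .
$$
2. *We have $0=\Delta_0<\Delta_1<\dots<\Delta_{t\wedge n}$.*
3. *For fixed $T$ and $m\le t$, we have $\Delta_m=\frac12m(2t-m)\log N+O(1)$ as $N\to\infty$, with a constant depending only on $T$.*

*Proof.* See Appendix D. ∎

For $M=N=T=2$, the proposition gives $0<\Delta\le\log(1+e^{-2})$. For even $T$ and $M\ge T$, the gain over BSTM is $(T/8)\log N+O(1)$ per channel use. To leading order, this equals the gain of BSTM over USTM found in [3].

## IV. Proof of Theorem 1

### A. Preliminary Results

Consider the $(t,n)$ channel and fix $1\le k\le t\wedge n$. Split $s=(s^+,s^-)$ and $\lambda=(u,v)$ after the $k$th entry, and put

$$
\Pi(x)=\prod_{i\le k<j}\Big(1-\frac{x_j}{x_i}\Big)^+,\qquad
w(u)=e^{-k(t+n-k)}\prod_{i\le k}\frac{u_i^{t+n-2k}}{(t-i)!\,(n-i)!}\prod_{i<j\le k}(u_i-u_j)^2 .
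$$

Direct substitution shows that

$$
V_{t,n}(\lambda)=(\pi e)^{k(t+n-k)}\,w(u)\,V_{t-k,n-k}(v)\,\Pi(\lambda)^2. \tag{7}
$$

The next two lemmas, in which $k<t$ and $0\le r\le T$, are the two splitting inequalities.

**Lemma 2.** *Let $\mu$ be a law on $\mathcal S_t$, and let $\mu^-$ be the law of $s^-$. For every density $g$ on ordered positive $k$-tuples for which the expectation below is finite,*

$$
J^r_{t,n}(\mu)\le J^{r+k}_{t-k,n-k}(\mu^-)+\mathbb E\Big[\log\frac{w(u)}{g(u)}-(n+r)\sum_{i\le k}\log s_i\Big]. \tag{8}
$$

*Moreover,*

$$
\mathbb E\sum_{i\le k}\log\frac{u_i}{s_i}\le\Psi_{k,n}+O\big(\mathbb E(s_{k+1}/s_k)^\gamma\big). \tag{9}
$$

*Proof.* See Appendix A. ∎

**Lemma 3.** *Let $\mu^+$ be a law on $\{s_1\ge\dots\ge s_k>0\}$ and $\mu^-$ a law on $\mathcal S_{t-k}$, both with entries at most $B$, where $B\ge2$. Write $\mathbb E_\otimes$ for expectation under their product, and assume that*

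$$
\mathbb E_\otimes(s_{k+1}/s_k)^\gamma\le\delta\le1/(2t^2).
$$

*Then $\epsilon=1-\mathbb E_\otimes\Pi(s)\le t^2\delta$, and $d\mu=\Pi(s)\,d\mu^+d\mu^-/(1-\epsilon)$ is a law on $\mathcal S_t$. Let $u$, with density $g$, be the output eigenvalues of the $(k,n)$ channel driven by $\mu^+$. Then*

$$
J^r_{t,n}(\mu)\ge J^{r+k}_{t-k,n-k}(\mu^-)+\mathbb E_{\mu^+}\Big[\log\frac{w(u)}{g(u)}-(n+r)\sum_{i\le k}\log s_i\Big]-O\Big(\delta\log\frac B\delta\Big), \tag{10}
$$

*provided that the expectation is finite.*

*Proof.* See Appendix B. ∎

The third tool locates near-optimal inputs. It takes the place of the escape-to-infinity argument in [3], [6]. Let

$$
\omega_i=t-2i+1\quad(i\le t\wedge n),\qquad \omega_i=-n\quad(i>t\wedge n).
$$

The exponents $t-2i+1$ also appear in the converse of [4]. Fix $m$ and a continuous cost $\varphi\ge0$ of at most linear growth. Partition $\mathcal S_t^m$ into the nonempty cells $\mathcal Q_j=\{s:\lfloor\log s_i\rfloor=j_i\text{ for all }i\}$, and set

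$$
z_j=\sup_{s\in\mathcal Q_j}e^{-\varphi(s)}\prod_is_i^{\omega_i},\qquad Z[\phi]=\sum_jz_j\sup_{\mathcal Q_j}\phi .
$$

**Lemma 4.** *Let $F(\mu)=I_{t,n}(\mu)-\mathbb E\varphi$, and let $F^*$ be its supremum over laws on $\mathcal S^m_t$. Assume $Z[1]<\infty$. Then $F^*\le\log Z[1]+O(1)$. If $F(\mu)\ge F^*-\eta$, then every measurable $\phi$ with $0\le\phi\le1$ satisfies*

$$
\mathbb E_\mu\phi\le\eta+O\big(e^{-F^*}Z[\phi]\big).
$$

*The constants depend only on $t$ and $n$.*

*Proof.* See Appendix C. ∎

We shall split twice.

*First split:* $(t,n,k,r)=(T,N,K,0)$. Since $\underline L+\overline L=T+N-K$,

$$
\log\frac{w(u)}{g_\beta(u)}=\log\frac{\Gamma_K(K)\Gamma_K(\underline L)}{\Gamma_K(N)\Gamma_K(T)}-K(\underline L+\overline L)+K\underline L\log\beta+\sum_{i\le K}\Big(\frac{u_i}\beta+\overline L\log u_i\Big). \tag{11}
$$

*Second split,* needed only if $R=K+1$, so that $T=2K+1$: here $(t,n,k,r)=(K+1,N-K,1,K)$. We keep the original indices $s_{K+1},\dots,s_T$ for the input. If $g(u)=g_0(\log u)/u$, then

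$$
\log\frac{w(u)}{g(u)}-N\log s_{K+1}=c_1+N\Big(\log\frac u{s_{K+1}}-\psi(N-K)\Big)-\log g_0(\log u). \tag{12}
$$

### B. Upper Bound

Apply Lemma 4 to the $(T,N)$ channel with $m=M$ and $\varphi(s)=\kappa\sum_is_i/P$. The power constraint gives $TC(\rho)\le F^*+\kappa$. The lower bound of Section IV-C, whose proof does not use the present subsection, therefore implies

$$
e^{F^*}\gtrsim P^\kappa(\log P)^{R-K}. \tag{13}
$$

#### 1) Location of a near-optimal input

The exponents have the following properties.

- For $i\le K$ we have $\omega_i\ge1$, and $\sum_{i\le K}\omega_i=\kappa$.
- If $R=K+1$, then $\omega_{K+1}=0$.
- For $R<i\le M$ we have $\omega_i\le-1$. Indeed, either $i>N$, or else $R=\lceil T/2\rceil$ and $i\ge T/2+1$.
- For $i>M$, only $j_i=0$ occurs.

For fixed $\theta>0$, the sum $\sum_{j\ge0}e^{\omega j}\exp(-\theta e^j/P)$ is $O(P^\omega)$ if $\omega>0$, is $O(\log P)$ if $\omega=0$, and is $O(1)$ if $\omega<0$. Dropping the ordering of the $s_i$ bounds $Z$ by a product of such sums. With $x_i=s_{i+1}/s_i\le1$, we obtain

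$$
\begin{aligned}
Z[1]&\lesssim P^\kappa(\log P)^{R-K},\\
Z[x_K^\gamma]&\lesssim P^{\kappa-\gamma}&&\text{if }R=K,\\
Z[x_K^{1/2}]+Z[x_{K+1}^{1/2}]&\lesssim P^\kappa&&\text{if }R=K+1.
\end{aligned}
$$

Choose $\mu$ with $F(\mu)\ge F^*-1/P$. Lemma 4 and (13) give

$$
\mathbb Ex_K^\gamma\lesssim P^{-\gamma}\ \ (R=K),\qquad \mathbb Ex_K^{1/2}+\mathbb Ex_{K+1}^{1/2}\lesssim\frac1{\log P}\ \ (R=K+1). \tag{14}
$$

Put $\sigma=\mathbb E\sum_is_i/P$. The estimate for $Z[1]$ also holds with $\varphi/2$ in place of $\varphi$. By Lemma 4 and (13), $F(\mu)+\kappa\sigma/2\le F^*+O(1)$. Hence $\sigma=O(1)$.

#### 2) The actual bound

Apply (8) to the first split, with $g=g_\beta$ and $\beta=NP/(K\underline L)$. We have

$$
\mathbb E\sum_{i\le K}\frac{u_i}\beta\le\frac{\mathbb E\|\mathbf Y\|_{\rm F}^2}\beta=K\underline L\sigma,\qquad \mathbb E\sum_{i\le K}\log s_i\le K\log\frac PK+K(\sigma-1).
$$

Insert these bounds and (9) into (11). The coefficient of $\sum_{i\le K}\log s_i$ is $\overline L-N\ge0$, and $K(\underline L+\overline L-N)=\kappa$. The expectation in (8) is therefore at most

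$$
\kappa\log(P/T)+c_0+\kappa(\sigma-1)+O(\mathbb Ex_K^\gamma).
$$

Since $TC(\rho)\le I_{T,N}(\mu)-\kappa(\sigma-1)+1/P$, it follows that

$$
TC(\rho)\le\kappa\log(1+\rho)+c_0+J^K_{T-K,N-K}(\mu^-)+O\big(P^{-1}+\mathbb Ex_K^\gamma\big). \tag{15}
$$

If $R=K$, the term $J^K_{T-K,N-K}(\mu^-)$ is at most $\Delta$, and (14) completes the upper bound.

If $R=K+1$, take $\gamma=1/2$ and apply (8) to the second split, with

$$
g_0(y)=\frac{e^{-\operatorname{dist}(y,[0,b])}}{b+2},\qquad b=\log(P\log P).
$$

The top eigenvalue $u$ of this channel satisfies $s_{K+1}|G_{11}|^2\le u\le s_{K+1}\|\mathbf G\|_{\rm F}^2$. Also, $s_{K+1}^{-1}\le x_{K+1}$. Hence

$$
\mathbb E\operatorname{dist}(\log u,[0,b])\le2\,\mathbb Eu^{-1/2}+e^{-b}\,\mathbb Eu\lesssim\mathbb Ex_{K+1}^{1/2}+\frac\sigma{\log P}\lesssim\frac1{\log P}.
$$

The first term on the right of (8) is now at most $\Delta$. By (12), (9), and (14),

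$$
J^K_{T-K,N-K}(\mu^-)\le\Delta+c_1+\log(b+2)+O(1/\log P).
$$

Because $\log(b+2)=\log\log\rho+O(\log\log\rho/\log\rho)$, substitution into (15) gives the upper bound in (6).

### C. Lower Bound

We build the input from the weakest eigenvalues upward. Throughout, $P$ is sufficiently large.

#### 1) Eigenvalues of order one

There is a law $\nu$ on $\mathcal S_{T-R}^{M-R}$ whose largest entry $s_{R+1}$ satisfies

$$
s_{R+1}\le P,\qquad\mathbb Es_{R+1}^\gamma\lesssim1,\qquad J^R_{T-R,N-R}(\nu)\ge\Delta-O(P^{-1}\log P). \tag{16}
$$

If $M=R$ or $N=R$, take all entries equal to one. Otherwise $R\ge T-R$, and we apply Lemma 4 to the $(T-R,N-R)$ channel with $\varphi=R\sum_i\log s_i$. All the exponents $\omega_i-R$ are at most $-1$, and $F^*=\Delta\ge0$. Hence a law within $1/P$ of the supremum satisfies

$$
\Pr(s_{R+1}>P)\lesssim P^{-1},\qquad \mathbb E\min\{s_{R+1}/P,1\}^\gamma\lesssim P^{-\gamma}.
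$$

Condition this law on $s_{R+1}\le P$. By (2), the loss is $O(P^{-1}\log P)$, which proves (16).

#### 2) The intermediate eigenvalue

If $R=K$, put $\nu'=\nu$ and $\delta_P=P^{-\gamma}$.

If $R=K+1$, put $\gamma=1/2$, $\ell=\log P$, and $\delta_P=\ell^{-2}$. Let $\log s_{K+1}$ be uniform on $[4\log\ell,\ \ell-4\log\ell]$. By (16), $\mathbb E_\otimes(s_{K+2}/s_{K+1})^{1/2}\lesssim\delta_P$. Let $\nu'$ be the law obtained by combining $s_{K+1}$ with $\nu$ through Lemma 3, using the second split and $B=P$.

In (10), $u/s_{K+1}$ is a Gamma variable of shape $N-K$, independent of $s_{K+1}$. By (12), the expectation in (10) equals $c_1+h(\log u)$. Moreover, $h(\log u)\ge h(\log s_{K+1})=\log(\ell-8\log\ell)$. Thus

$$
J^K_{T-K,N-K}(\nu')\ge\Delta+c_1+\log\log P-O(\log\log P/\log P). \tag{17}
$$

In both cases, $\nu'$ is a law on $\mathcal S_{T-K}^{M-K}$ with

$$
s_{K+1}\le P,\qquad\mathbb E(s_{K+1}/P)^\gamma\lesssim\delta_P. \tag{18}
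$$

#### 3) The actual bound

Take $\mu^+=\mu_{\rm B}$ with $P_0\in[P/2,P]$, and $\mu^-=\nu'$. Lemma 1 and (18) give $\mathbb E_\otimes(s_{K+1}/s_K)^\gamma\lesssim\delta_P$. Lemma 3, applied to the first split with $B=NP$, produces a law $\mu$ on $\mathcal S_T^M$. By (18) again,

$$
\mathbb E_\mu\sum_is_i\le\frac{P_0+O(P\delta_P)}{1-O(\delta_P)} .
$$

The power constraint therefore holds for $P_0=P(1-A\delta_P)$, with $A$ a sufficiently large constant.

Under $\mu_{\rm B}$, the output density is $g_\beta$, and

$$
\mathbb E\sum_iu_i/\beta=K\underline L,\qquad \mathbb E\sum_i\log(u_i/s_i)=\Psi_{K,N}.
$$

Furthermore, either $\overline L=N$, or $s_i=P_0/K$ for all $i\le K$. By (11), the expectation in (10) equals $\kappa\log(P_0/T)+c_0$. Consequently,

$$
TC(\rho)\ge\kappa\log\rho+c_0+J^K_{T-K,N-K}(\nu')-O(\delta_P\log P).
$$

If $R=K$, we use (16). The logarithmic factor in the remainder can be dropped because $\gamma<1$ is arbitrary. If $R=K+1$, we use (17). In both cases the result matches the upper bound, which proves (6). ∎

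## V. Conclusions

Theorem 1 gives the high-SNR capacity of the Rayleigh block-fading channel, up to a vanishing term, with no restriction on the numbers of antennas. Although $K$ transmit antennas attain the pre-log, they do not attain capacity when $T<2\min\{M,N\}$. The loss is unbounded for odd $T$, and is a positive constant for even $T$.

The expansion is in closed form whenever $\min\{M,N\}\le\lceil T/2\rceil$. In the remaining cases we have characterized $\Delta$ variationally, bounded it, and found its growth in $N$, but we have no closed form for it. We have also not determined whether transmit antennas beyond the $N$th increase $\Delta$ when $\lceil T/2\rceil<N<T$.

## Appendix A: Proof of Lemma 2

Let $\mathbf Y'$ be the output of the $(t-k,n-k)$ channel driven by $\mu^-$. Denote its density by $\mathsf p^-$ and its eigenvalue density by $\mathsf f^-$. If $n=k$, both densities equal one and $h(\mathbf Y')=0$.

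The function $g(u)\mathsf f^-(v)/V_{t,n}(\lambda)$ integrates to at most one over $\mathbb C^{t\times n}$. Gibbs' inequality, (7), and $\Pi\le1$ give

$$
h(\mathbf Y)\le k(t+n-k)\log(\pi e)+\mathbb E\log\frac{w(u)}{g(u)}-\mathbb E\log\mathsf p^-(v). \tag{19}
$$

We now couple $\mathbf Y$ and $\mathbf Y'$. Let $\mathbf G_1$ consist of the first $k$ rows of $\mathbf G$, and $\mathbf G_2$ of the others. Let the columns of $\mathbf Q$ be an orthonormal basis of $\ker\mathbf G_1$, chosen as a function of $\mathbf G_1$. Then $\mathbf G'=\mathbf G_2\mathbf Q$ is a $(t-k)\times(n-k)$ Gaussian matrix independent of $s$, and

$$
\mathbf Q^{\mathsf H}\mathbf Y^{\mathsf H}\mathbf Y\mathbf Q=\mathbf G'^{\mathsf H}\operatorname{diag}(s^-)\,\mathbf G' .
$$

The nonzero eigenvalues $\lambda'$ of this matrix are distributed as those of $\mathbf Y'\mathbf Y'^{\mathsf H}$. Cauchy's interlacing theorem gives $v_j=\lambda_{k+j}\le\lambda'_j$. Since $\mathsf p^-$ is nonincreasing in each eigenvalue,

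$$
-\mathbb E\log\mathsf p^-(v)\le-\mathbb E\log\mathsf p^-(\lambda')=h(\mathbf Y').
$$

Substitute this into (19) and subtract $(n+r)\mathbb E\sum_i\log s_i+tn\log(\pi e)$. This gives (8), because $tn=k(t+n-k)+(t-k)(n-k)$.

For (9), let $\mathbf G_{\mathcal I}$ consist of the rows of $\mathbf G$ indexed by $\mathcal I$. The product $\prod_{i\le k}u_i$ is at most the $k$th elementary symmetric function of $\lambda$. That function is the sum of the $k\times k$ principal minors of $\operatorname{diag}(s)^{1/2}\mathbf G\mathbf G^{\mathsf H}\operatorname{diag}(s)^{1/2}$. Hence

$$
\prod_{i\le k}\frac{u_i}{s_i}\le\det(\mathbf G_1\mathbf G_1^{\mathsf H})\Big(1+\frac{s_{k+1}}{s_k}\,\xi\Big),\qquad \xi=\sum_{\substack{|\mathcal I|=k\\ \mathcal I\ne\{1,\dots,k\}}}\frac{\det\mathbf G_{\mathcal I}\mathbf G_{\mathcal I}^{\mathsf H}}{\det\mathbf G_1\mathbf G_1^{\mathsf H}} .
$$

The variable $\xi$ is independent of $s$, and $\mathbb E\xi^\gamma<\infty$ by Hölder's inequality. Taking logarithms and using $\log(1+y)\le y^\gamma/\gamma$ proves (9). ∎

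## Appendix B: Proof of Lemma 3

The bound on $\epsilon$ follows from $1-\Pi(s)\le t^2\min\{1,s_{k+1}/s_k\}$. Note that $\epsilon>0$. Since $\Pi(s)>0$ forces $s_k>s_{k+1}\ge1$, the law $\mu$ is supported on $\mathcal S_t$.

### A. Step 1: A Pointwise Bound on the Eigenvalue Density

Let $\mathcal I_t(a,\lambda)$ denote the expectation in (3), with $a_i=1/s_i$. For $a_1<\dots<a_t$ and $\lambda_1>\dots>\lambda_t$, the Itzykson–Zuber formula [10] reads

$$
\mathcal I_t(a,\lambda)=\prod_{j=0}^{t-1}j!\;\frac{\det[e^{-a_i\lambda_j}]}{\prod_{i<j}(a_j-a_i)(\lambda_i-\lambda_j)} .
$$

Applied to submatrices, it shows that every minor of $[e^{-a_i\lambda_j}]$ is positive.

We use the Fischer inequality for totally nonnegative matrices [11, Ch. II]: if all minors of a square matrix are nonnegative, then its determinant is at most the product of the determinants of its leading $k\times k$ block and the complementary diagonal block. It yields

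$$
\mathcal I_t(a,\lambda)\le\prod_{i\le k}\frac{(t-i)!}{(k-i)!}\cdot\frac{\mathcal I_k(a^+,u)\,\mathcal I_{t-k}(a^-,v)}{\prod_{i\le k<j}(a_j-a_i)(\lambda_i-\lambda_j)} . \tag{20}
$$

By continuity, (20) remains true when there are ties within either block. In particular, it covers the zero eigenvalues that occur when $n<t$.

The denominator in (20) equals $\Pi(s)\Pi(\lambda)\prod_{i\le k}u_i^{t-k}\prod_{j>k}s_j^{-k}$. Moreover,

$$
(\pi e)^{k(t+n-k)}w(u)=\pi^{k(t-k)}\,V_{k,n}(u)\prod_{i\le k}\frac{(k-i)!}{(t-i)!}\,u_i^{t-k}.
$$

Combining these identities with (3), (7), and (20), we obtain

$$
\Pi(s)\,\mathsf f(\lambda\mid s)\le\mathsf f^+(u\mid s^+)\,\mathsf f^-(v\mid s^-)\,\Pi(\lambda),
$$

where $\mathsf f^+$ and $\mathsf f^-$ are the conditional eigenvalue densities of the $(k,n)$ and $(t-k,n-k)$ channels. Integration against $\mu^+\otimes\mu^-$ gives

$$
(1-\epsilon)\,\mathsf f(\lambda)\le\mathsf f_0(u,v)\,\Pi(\lambda),\qquad\mathsf f_0(u,v)=g(u)\,\mathsf f^-(v). \tag{21}
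$$

### B. Step 2: Comparison of Entropies

We work on the set where $u$ and $v$ are separately ordered, extending $\mathsf f$ by zero. Put

$$
V_0=(\pi e)^{k(t+n-k)}w(u)V_{t-k,n-k}(v),\qquad \mathcal H(\mathsf q)=\int\mathsf q\log\frac{V_0}{\mathsf q}.
$$

By (7), $h(\mathbf Y)=\mathcal H(\mathsf f)+2\,\mathbb E\log\Pi(\lambda)$. By (21), $\mathbb E[1/\Pi(\lambda)]\le1/(1-\epsilon)$. Jensen's inequality then gives

$$
\mathcal H(\mathsf f)+2\log(1-\epsilon)\le h(\mathbf Y)\le\mathcal H(\mathsf f).
$$

In particular, $\mathcal H(\mathsf f)\ge h(\mathbf Y)\ge tn\log(\pi e)\ge0$.

By (21), we can write $\mathsf f_0=(1-\epsilon)\mathsf f+\epsilon\tilde{\mathsf f}$ for a probability density $\tilde{\mathsf f}$. The entropy bound for a mixture yields

$$
\mathcal H(\mathsf f_0)\le\mathcal H(\mathsf f)+\epsilon\,\mathcal H(\tilde{\mathsf f})+H_b(\epsilon).
$$

The mean of $\sum u_i+\sum v_j$ is at most $tnB$ under $\mathsf f_0$, and hence at most $tnB/\epsilon$ under $\tilde{\mathsf f}$. By homogeneity, $\int V_0\,e^{-\theta(\sum u_i+\sum v_j)}$ is a constant times $\theta^{-tn}$. Gibbs' inequality with $\theta=\epsilon/B$ gives $\mathcal H(\tilde{\mathsf f})\lesssim\log(B/\epsilon)$. Therefore, with $\mathbf Y'$ as in Appendix A,

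$$
\begin{aligned}
h(\mathbf Y)&\ge\mathcal H(\mathsf f_0)-O\big(\delta\log(B/\delta)\big),\\
\mathcal H(\mathsf f_0)&=k(t+n-k)\log(\pi e)+\mathbb E_{\mu^+}\log\frac{w(u)}{g(u)}+h(\mathbf Y').
\end{aligned} \tag{22}
$$

### C. Step 3: The Penalty Term

Let $\Theta=\sum_i\log s_i\le t\log B$. Since $s_{k+1}\ge1$, we have

$$
\mathbb E_\otimes\log^+(1/s_k)\le\gamma^{-1}\mathbb E_\otimes s_k^{-\gamma}\le\delta/\gamma .
$$

It follows that

$$
\mathbb E_\mu\Theta=\mathbb E_\otimes[\Pi\Theta]+\epsilon\,\mathbb E_\mu\Theta\le\mathbb E_\otimes\Theta+k\delta/\gamma+\epsilon t\log B .
$$

Together with (22), this proves (10). ∎

## Appendix C: Proof of Lemma 4

For $s\in\mathcal Q_j$, inequality (4) gives

$$
\mathsf p(\mathbf Y\mid\mathbf U,s)\le\mathsf q_j(\mathbf Y):=\pi^{-tn}\prod_ie^{-nj_i}\exp(-\lambda_ie^{-j_i-1}).
$$

Since $V_{t,n}(\lambda)\lesssim\prod_{i\le t\wedge n}\lambda_i^{t+n-2i}$, we have $\int\mathsf q_j\lesssim\prod_ie^{\omega_ij_i}$.

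Let $\mathcal A$ be a union of cells, and let $z(\mathcal A)$ be the sum of their weights $z_j$. Apply (5) with $\mathsf q=\sum_j\mathsf q_j\sup_{\mathcal Q_j}e^{-\varphi}$, the sum running over these cells. For a constant $b=b(t,n)$, every law $\mu'$ on $\mathcal A$ then satisfies

$$
F(\mu')\le\log\big(b\,z(\mathcal A)\big). \tag{23}
$$

Taking $\mathcal A=\mathcal S_t^m$ proves the first claim.

For the second claim, let $\mathcal A$ be the union of the cells with $\mu(\mathcal Q_j)>b\,e^{2-F^*}z_j$, and put $a=\mu(\mathcal A)$. If $a>0$, then $\log(b\,z(\mathcal A))\le\log a-2+F^*$. Split $\mu$ according to whether $s\in\mathcal A$, and use (2) and (23):

$$
F^*-\eta\le a\log(e/a)+a(\log a-2+F^*)+(1-a)F^*=F^*-a .
$$

Thus $a\le\eta$. The remaining cells contribute at most $b\,e^{2-F^*}Z[\phi]$ to $\mathbb E_\mu\phi$. ∎

## Appendix D: Proof of Proposition 1

Here $n+R=N$ and $t\le R$. We abbreviate $J^R_{t,n}$ to $J$.

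### A. Proof of Part 1

Let $k=\min\{m,t,n\}$, and define

$$
\chi(x)=\max_{y\ge1}y^{-N}e^{-x/y}=\begin{cases}e^{-x},&x\le N,\\ (N/(ex))^N,&x>N.\end{cases}
$$

By (4), the bound (5) applies with $\varphi=R\sum_i\log s_i$ and

$$
\mathsf q=\pi^{-tn}\prod_{i\le k}\chi(\lambda_i)\prod_{i>k}e^{-\lambda_i}.
$$

In (7), bound $\Pi$ by one and $\prod_{i<j\le k}(u_i-u_j)^2$ by $\prod_iu_i^{2(k-i)}$. The integral over $v$ equals $\pi^{(t-k)(n-k)}$. Dropping the ordering of the $u_i$, we find

$$
\int\mathsf q\le\prod_{i\le k}\frac{\int_0^\infty x^{\alpha_i-1}\chi(x)\,dx}{(t-i)!\,(n-i)!}.
$$

Since $N-\alpha_i=R-t+2i-1\ge1$, these integrals are finite, and they take the stated values.

### B. Proof of Part 2

Let $m<t\wedge n$, and let $\mu$ be a law on $\mathcal S_t^m$. Let $\mu_x$ be the point mass with $s_1=\dots=s_{m+1}=x$ and all other entries equal to one. Put $\mu'=(1-a)\mu+a\mu_x$.

By (4), the output density $\mathsf p'$ under $\mu'$ is at most $\pi^{-tn}(e^{-\lambda_{m+1}}+a)$. Write the output entropy as $(1-a)\mathbb E_\mu[-\log\mathsf p']+a\,\mathbb E_{\mu_x}[-\log\mathsf p']$. Applying Gibbs' inequality to the first term gives

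$$
J(\mu')\ge(1-a)J(\mu)+aD,\qquad D=-\mathbb E_{\mu_x}\log(e^{-\lambda_{m+1}}+a)-tn-N(m+1)\log x .
$$

The quantity $D$ does not depend on $\mu$. As $a\downarrow0$, its first term increases to $\mathbb E_{\mu_x}\lambda_{m+1}$. By interlacing, this limit is at least $x$ times the mean of the smallest squared singular value of an $(m+1)\times n$ Gaussian matrix. That mean is positive because $m+1\le n$.

We can therefore choose $x$ large, and then $a>0$ small, so that $D\ge\Delta_m+1$. Taking the supremum over $\mu$ gives $\Delta_{m+1}\ge\Delta_m+a$.

### C. Proof of Part 3

Let $d=m(2t-m)$. By Stirling's formula, the $i$th fraction in Part 1 is $O(N^{t-i+1/2})$. These exponents sum to $d/2$, which proves the upper bound.

For the lower bound we use the standard estimation argument for smooth parametric families (cf. [12]). Consider the covariance matrices

$$
\mathbf I_t+\begin{pmatrix}\mathbf A&\mathbf B\\ \mathbf B^{\mathsf H}&\mathbf B^{\mathsf H}\mathbf A^{-1}\mathbf B\end{pmatrix},
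$$

where $\mathbf A$ is $m\times m$ and Hermitian. Let the parameter $\theta=(\mathbf A,\mathbf B)\in\mathbb R^d$ be uniform on a small fixed ball about $(\mathbf I_m,\mathbf 0)$. The spectra of these matrices lie in a bounded subset of $\mathcal S_t^m$, so the penalty is $O(1)$.

The first $m$ rows of $\mathbf Y\mathbf Y^{\mathsf H}/n-\mathbf I_t$ give an estimate $\hat\theta$ with $\mathbb E\|\hat\theta-\theta\|^2=O(1/n)$. Hence

$$
I(\theta;\mathbf Y)\ge h(\theta)-h(\theta-\hat\theta)\ge\frac d2\log n-O(1).
$$

A Haar rotation of the input leaves the penalty unchanged and does not decrease the mutual information. Therefore $\Delta_m\ge(d/2)\log N-O(1)$. ∎
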